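\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\step}[1]{\vskip 1em\noindent{\it #1:}\ }
\begin{document}

\begin{center}
{\LARGE Which Two Dimensional Gravities\\[4pt] Can Be Made Noncommutative?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which Lorentzian dilaton gravities can be written as real gauge theories on the Groenewold-Moyal plane, with untwisted symmetries and to all orders in $\theta$. For smooth potentials with finitely many zeros, all of finite order, this is possible if and only if every zero is simple. Three gauge fields suffice exactly when there is no zero. Four suffice when the zeros are simple and the corresponding vacua have different masses. A multiple zero cannot be accommodated by any number of extra $U(1)$ fields. In all these theories every commutative solution on a contractible region extends to a noncommutative one, and the gauge classes of solutions are unchanged.
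\end{abstract}

\section{Introduction}

The gauge theory form of two dimensional gravity makes it a natural first test for gravity on noncommutative (NC) spacetimes. Cacciatori et al.\ \cite{CCK} wrote the Jackiw-Teitelboim (JT) model as a NC $U(1,1)$ theory with four gauge fields. Balachandran et al.\ \cite{BGGK} treated the JT and string inspired models together, and argued that their $AdS_2$ and black hole solutions survive the deformation. A NC string inspired model was also given in \cite{V05}.

These theories have a linear or constant dilaton potential. Vassilevich, Fresneda and Gitman \cite{VFG} showed that quadratic terms cannot be added to the NC JT potential without losing gauge symmetries. This suggested that general dilaton gravities require twisted symmetries \cite{VFG,GM}, although a possible way out was indicated in \cite{deMello}. Vassilevich \cite{V09} later deformed models with arbitrary potential using a covariant star product. There the diffeomorphisms also move the background that defines the product, so they are not symmetries of a theory with a fixed Moyal product.

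In this article we keep the Moyal product fixed and ask for one ordinary gauge symmetry for each gauge field. The precise meaning of a {\it deformation} is given in section 2. Let the kinetic function $U(\phi)$ and the potential $V(\phi)$ be smooth on an open interval. Suppose that $V$ has $q<\infty$ zeros, each of finite order. Each zero is a constant dilaton vacuum and has a definite mass. We prove the following.

\begin{enumerate}
\item[(A)] A deformation with only the three gravitational gauge fields exists if and only if $q=0$.
\item[(B)] If $q\geq1$ and all zeros are simple, a deformation exists with $2q+2$ gauge fields. If the masses of the vacua are distinct, one exists with four gauge fields, and the extra $U(1)$ decouples at $\theta=0$.
\item[(C)] If $V$ has a multiple zero, no deformation exists, whatever the number of extra $U(1)$ fields.
\item[(D)] In any deformation, the black holes in Eddington-Finkelstein coordinates are exact solutions. On a contractible region every commutative solution extends to all orders in $\theta$, and the gauge classes of the two theories are in one-to-one correspondence.
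\end{enumerate}

Thus the field content of \cite{CCK,BGGK} is enough for a generic dilaton gravity. There is no conflict with \cite{VFG}. That paper keeps the curvature and torsion terms fixed and adds a quadratic polynomial, whereas our actions need not be polynomial and may have commutator corrections in every interaction term.

We use several known ideas. The consistency condition for the action is the Jacobi identity for double brackets of Van den Bergh \cite{VdB}. Sigma models with such noncommutative Poisson structures also occur in higher spin gravity \cite{SSV}. Our functions of noncommuting fields are a smooth version of those of Kapranov \cite{Kap}, in the description of Polishchuk and Tu \cite{PT}. The construction of section 3.1 adapts minimal coupling \cite{Ste} and gauge transformations of Dirac structures \cite{SW}. Maps from commutative dilaton gravities to the JT model, of the kind used in section 3.3, were studied in \cite{EGVV}.

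The paper proceeds as follows. Section 2 sets up the actions and their symmetries. Section 3 constructs the deformations in (A) and (B). Section 4 proves the obstructions in (A) and (C). Section 5 treats the classical solutions.

\section{Noncommutative Gauge Theories for Dilaton Gravity}

\subsection{Generalities}

\noindent{\it The Commutative Theory:}\ Dilaton gravity with $r\geq0$ extra $U(1)$ fields is the Poisson sigma model \cite{PSM,GKV}
\be
S_0=\int A_i\wedge dX^i+\tfrac12P^{ij}(X)A_i\wedge A_j\,,
\ee
with $X^i=(\phi,X^+,X^-,\psi_a)$ and $A_i=(\omega,e^-,e^+,k^a)$, $a=1,\dots,r$. The metric is $2e^+e^-$. The nonzero brackets $P^{ij}=\{X^i,X^j\}$ are
\be
\{\phi,X^\pm\}=\pm X^\pm\,,\qquad \{X^+,X^-\}=V+UX^+X^-\,. \label{P}
\ee
The target space $M$ is the product of the dilaton interval, ${\mathbb R}^2$, and a neighbourhood of $\psi=0$. We let $U$ and $V$ depend smoothly on $\psi$, and require that they equal the given functions at $\psi=0$. If they do not depend on $\psi$, the extra fields are decoupled.

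The change of coordinates $X^+\to X^+\exp\int U d\phi$ removes $U$ and multiplies $V$ by a positive function. We use these coordinates for all commutative computations on $M$, so that in effect $U=0$. The Casimir functions are then
\be
b=(C,\psi_a)\,,\qquad C=X^+X^-+W\,,\qquad \partial_\phi W=V\,.
\ee
The tensor $P$ vanishes at the vacua $X^\pm=V=0$. The mass of the vacuum at a zero $\phi_j$ is $C_j=W(\phi_j)$, evaluated at $\psi=0$. Elsewhere $P$ has rank two, and its leaves are the components of the level sets of $b$. Their symplectic form, defined by $\varpi(P\alpha,\cdot)=\alpha$ along the leaf, is
\be
\varpi=d\phi\wedge d\lambda\,,\qquad \lambda=\tfrac12\ln|X^+/X^-|\,.
\ee

\step{Functions of Noncommuting Fields}
A {\it NC function} on an open set $\Omega\subset M$ is a formal series $\hat F(p;\xi)$ in noncommuting letters $\xi^i$, with complex coefficients smooth in $p\in\Omega$, such that
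\be
\frac{\partial\hat F}{\partial p^i}=\frac{\partial\hat F}{\partial\xi^i}\,. \label{flat}
\ee
Here $\partial/\partial\xi^i$ is the derivation $\xi^j\mapsto\delta^j_i$. Condition (\ref{flat}) says that $\hat F$ depends only on $X=p+\xi$. We call $F(p)=\hat F(p;0)$ the classical part, and $\hat F$ a {\it lift} of $F$. Noncommutative polynomials in $X$ are examples. Every smooth $F$ has the Weyl lift
\be
F^W=\sum_n\frac1{n!}\,\partial_{i_1}\cdots\partial_{i_n}F(p)\,\xi^{i_1}\cdots\xi^{i_n}\,.
\ee

We also allow extra letters $\alpha_i,v^i,\dots$, on which $\partial/\partial\xi^i$ does not act. We write $D_v$ for the derivation $\xi^i\mapsto v^i$, and $\dagger$ for the antilinear, order reversing map that fixes $\xi^i$. The symbol $\tr$ denotes the class modulo cyclic permutations, and $\langle\alpha,v\rangle=\tr\alpha_iv^i$. Products, inverses and $D_v$ preserve (\ref{flat}).

Lifts can be extended. Let $F$ be defined on $\Omega$, let $\hat F'$ lift it on an open subset $\Omega'$, and let $Z\subset\Omega'$ be closed in $\Omega$. Take a real function $\chi$ supported in $\Omega'$ and equal to $1$ near $Z$. Then
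\be
\hat F=F^W+\chi^W(\hat F'-F^W)\chi^W \label{ext}
\ee
lifts $F$ on $\Omega$ and equals $\hat F'$ near $Z$. It is Hermitian if $\hat F'$ is.

Let $*$ be the Moyal product with $[x^0,x^1]_*=i\theta$. Fields are real formal series $X=X_0+\theta X_1+\cdots$. We evaluate a NC function on them by
\be
\hat F[X](x)=\hat F(p;X-p)_*(x)\Big|_{p=X_0(x)}\,, \label{eval}
\ee
where $p$ is held fixed while the $*$-products are computed. Each undifferentiated factor $X-p$ is $O(\theta)$ at $x$, so a word with $n$ letters $\xi$ is $O(\theta^{n/2})$. Each order in $\theta$ is therefore a finite sum.

By (\ref{flat}), derivatives with respect to $p$ drop out when (\ref{eval}) is differentiated. Hence $\hat F[X]$ has the same Taylor series at $x$ as the expression with $p$ frozen, and local identities for $*$-polynomials carry over. Products become $*$-products, and $\partial_\mu$ acts as $D_{\partial_\mu X}$. A cyclic permutation changes an expression by a total derivative, since a $*$-commutator is the divergence of a bidifferential expression.

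\subsection{The Action}

Let $(\Pi\alpha)^i$ be a NC function on $M$ that is linear in the letters $\alpha_j$ and satisfies
\be
\langle\alpha,\Pi\alpha'\rangle=-\langle\alpha',\Pi\alpha\rangle\,,\qquad
(\Pi\alpha)^\dagger=\Pi(\alpha^\dagger)\,,\qquad
(\Pi\alpha)^i\big|_{\xi=0}=P^{ij}\alpha_j\,. \label{Pi}
\ee
The action is
\be
S=\int d^2x\,\Big(\langle A_0,\partial_1X\rangle-\langle A_1,\partial_0X\rangle+\langle A_0,\Pi A_1\rangle\Big)\,, \label{S}
\ee
with all products evaluated as in (\ref{eval}). The second condition in (\ref{Pi}) makes $S$ real, and the third gives $S=S_0$ at $\theta=0$. The parameter $\theta$ enters only through the $*$-product. The $U(1,1)$ action and the candidate actions of \cite{VFG} are of this form.\footnote{We mean the full $U(1,1)$ action. In \cite{BGGK} terms such as $\int\eta*(k\wedge_*e+e\wedge_*k)$ are dropped. They do not vanish in general, since only one of the two $*$-products can be removed.}

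\subsection{Symmetries}

Define $\Pi'$, the analogue of $\partial_kP^{ij}$, by $\langle\Pi'(\alpha,\alpha'),v\rangle=\langle\alpha,(D_v\Pi)\alpha'\rangle$. The gauge transformations are
\be
\delta X=-\Pi\epsilon\,,\qquad \delta A_\mu=\partial_\mu\epsilon+\Pi'(A_\mu,\epsilon)\,. \label{gauge}
\ee
They are not twisted. At $\theta=0$ they give, on shell, the diffeomorphisms and the local Lorentz and $U(1)$ transformations. We call $S$ a {\it deformation} of the given dilaton gravity if it is invariant under (\ref{gauge}).

\step{Gauge Invariance}
Put
\be
E_\mu=\partial_\mu X+\Pi A_\mu\,,\qquad F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+\Pi'(A_\mu,A_\nu)\,. \label{EF}
\ee
A general variation gives $\delta S=\int\langle\delta A_0,E_1\rangle-\langle\delta A_1,E_0\rangle+\langle F_{01},\delta X\rangle$. For (\ref{gauge}), the terms with derivatives add up to the total derivative
\[
\langle\partial_0\epsilon,\partial_1X\rangle-\langle\partial_1\epsilon,\partial_0X\rangle-\partial_0\langle A_1,\Pi\epsilon\rangle+\partial_1\langle A_0,\Pi\epsilon\rangle\,.
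\]
The other terms give $\delta S=-\int J(A_0,A_1,\epsilon)$, where
\be
J(\alpha,\alpha',\alpha'')=\langle\Pi'(\alpha,\alpha'),\Pi\alpha''\rangle+\mbox{cyclic}\,. \label{J}
\ee
Thus $S$ is invariant if the series $J$ vanishes.

The converse also holds. If $S$ is invariant, the coefficient of $\epsilon$ in $J$ vanishes on all fields. Put $X=p+sY$ and expand in $s$. Each homogeneous part of that coefficient is then a polynomial identity for the $*$-product, which we may polarize and evaluate on plane waves. A word with momenta in the order $k_1,\dots,k_n$ produces the phase $\exp(-\frac{i\theta}2\sum_{l<m}k_l\wedge k_m)$. For generic momenta, different orderings give linearly independent functions of $\theta$. Hence every coefficient of $J$ is zero.

Applying $D_v$ to $J=0$ gives a second identity,
\be
(D_{\Pi\alpha''}\Pi')(\alpha,\alpha')+\Pi'\big(\Pi'(\alpha,\alpha'),\alpha''\big)+\mbox{cyclic}=0\,. \label{dJ}
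\ee

\step{A Matrix Criterion}
Replacing the letters by $N\times N$ matrices turns $\Pi$, at each $p$, into an ordinary formal bivector $\pi_N$ with Jacobiator $J$. A nonzero noncommutative polynomial does not vanish on all large matrices. Therefore {\it $S$ is a deformation if and only if every $\pi_N$ is Poisson}, as in \cite{VdB}. For the same reason, the on-shell closure of (\ref{gauge}) follows from the usual commutative computation applied to $\pi_N$. The condition $J=0$ is local on $M$, so we may construct $\Pi$ in pieces.

\section{Gravities with Simple Vacua}

\subsection{Frames}

Let ${\mathfrak g}$ be ${\mathbb C}$ or a direct sum of copies of the $2\times2$ complex matrices. On each copy put
\be
Z^\sharp=\varepsilon Z^\dagger\varepsilon^{-1}\,,\qquad \varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\ee
where $\dagger$ includes transposition. On ${\mathbb C}$ put $\sharp=\dagger$. The condition $Z^\sharp=-Z$ defines $u(1,1)$, or $u(1)$. A real numerical $2\times2$ matrix satisfies $Z^\sharp Z=\det Z$. From now on $\tr$ includes the matrix trace.

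Take a ${\mathfrak g}$-valued NC function $\hat\Phi=-\hat\Phi^\sharp$ on $\Omega$, and a one form $\hat\beta=\tr\hat\beta_i\,dX^i$ with $\hat\beta_i^\dagger=\hat\beta_i$. Given $\alpha$, consider the following equations for $v$ and a ${\mathfrak g}$-valued $\gamma$:
\be
D_v\hat\Phi=[\hat\Phi,\gamma]\,,\qquad
d\hat\beta(v,v')-\tr\gamma\,D_{v'}\hat\Phi=\langle\alpha,v'\rangle\quad\mbox{for all }v'\,. \label{sys}
\ee
We call $(\hat\Phi,\hat\beta)$ a {\it frame} if at $\xi=0$ these equations have a unique solution for every $\alpha$, and this solution has $v=P\alpha$. This is a condition on the classical parts alone.

{\it Every frame defines a deformation over $\Omega$, by $\Pi\alpha=v$.} To see this, note that (\ref{sys}) is a square linear system whose constant term is invertible. It is solved uniquely by a geometric series in $\xi$, and the solution satisfies (\ref{flat}). The system is preserved by $(\gamma,v,\alpha)\to(-\gamma^\sharp,v^\dagger,\alpha^\dagger)$, so $\Pi$ is real. Now take matrix values for the letters, adjoin an invertible element $g$ of ${\mathfrak g}\otimes{\rm Mat}_N$, and put
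\be
\vartheta=\tr\hat\Phi\,g^{-1}dg+\hat\beta\,.
\ee
On tangent vectors $(\gamma,v)$, with $\gamma=g^{-1}\delta g$, we have
\be
d\vartheta\big((\gamma,v),(\gamma',v')\big)=\tr\big(D_v\hat\Phi-[\hat\Phi,\gamma]\big)\gamma'-\tr\gamma D_{v'}\hat\Phi+d\hat\beta(v,v')\,.
\ee
So (\ref{sys}) is the equation $\iota_{(\gamma,v)}d\vartheta=\alpha$, and $d\vartheta$ is symplectic. It is invariant under left translations of $g$. The functions of $X$ alone therefore form a Poisson subalgebra, and its bivector is $\pi_N$. This proves antisymmetry and $J=0$.

\step{Change of Frame}
Let $\hat h$ be ${\mathfrak g}$-valued with $\hat h^\sharp\hat h=\pm1$ in each summand. The substitution $g\to g\hat h$ in $\vartheta$ shows that
\be
\big(\hat h\hat\Phi\hat h^{-1}\,,\ \hat\beta+\tr\hat\Phi\,\hat h^{-1}d\hat h\big) \label{change}
\ee
is a frame with the same $\Pi$. It satisfies the reality conditions because $\hat h^\sharp=\pm\hat h^{-1}$.

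A classical $h$ with $h^\sharp h=\pm1$ always has such a lift. Starting from any lift $\hat h_0$, take
\be
\hat h=\hat h_0\,(\pm\hat h_0^\sharp\hat h_0)^{-1/2}\,, \label{polar}
\ee
using the binomial series. This leaves $\hat h_0$ unchanged wherever it already has the required property.

\subsection{Away from the Vacua}

Regard $f=C-W$ as a function of $(\phi,b)$, so that $f=X^+X^-$ on $M$. Remove the points where $f=V=0$, and call the remaining part of the target $M^\circ$. In the remaining $(\phi,b)$ space, the horizon locus $f=0$ is a closed hypersurface transversal to $\partial_\phi$. Choose a tubular neighbourhood of it ruled by the $\phi$-lines. The $\phi$-coordinate of the foot point, multiplied by a cut-off, is a smooth function $u(\phi,b)$ such that $u=\phi$ on $f=0$ and $\partial_\phi u=0$ near $f=0$. Put
\be
\beta_0=(\phi-u)\,d\lambda-\lambda\,\partial_\phi u\;d\phi\,.
\ee
Near $f=0$ this equals $\frac{\phi-u}{2f}(X^-dX^+-X^+dX^-)$, which is smooth. Hence $\beta_0$ is smooth on $M^\circ$. Along the leaves,
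\be
d\beta_0=(1-\partial_\phi u)\,d\phi\wedge d\lambda-\partial_\phi u\;d\lambda\wedge d\phi=\varpi\,.
\ee

\step{Potentials without Zeros}
If $q=0$, then $M^\circ=M$. Take $r=0$, ${\mathfrak g}={\mathbb C}$, $\Phi=iC$ and $\beta=\beta_0$. At $\xi=0$ the first equation of (\ref{sys}) says that $v$ is tangent to the leaf. The second, restricted to the leaf, gives $v=P\alpha$, and its remaining component fixes $\gamma$. The Weyl lifts therefore form a frame on all of $M$. This proves the existence part of (A).

\step{The Companion Frame}
Now let ${\mathfrak g}$ consist of $2\times2$ blocks. Suppose that for each block we have real functions $\tau(b),\delta(b)$, and that all these functions together are local coordinates in $b$. In each block put
\be
\Phi^c=i\tau+K^c\,,\qquad K^c=\begin{pmatrix}0&1\\ \delta&0\end{pmatrix}.
\ee
Then {\it on an open subset of $M^\circ$, $(\Phi^c,\beta)$ is the classical part of a frame if and only if $d\beta=\varpi$ along the leaves.} Indeed $\tr d\Phi^c=2i\,d\tau$ and $\tr K^cd\Phi^c=d\delta$. So the first equation of (\ref{sys}) says that $db(v)=0$ and that $\gamma$ is a combination of $1$ and $K^c$ in each block. The second equation reads $d\beta(v,\cdot)=\alpha$ along the leaf, and its remaining components fix $\gamma$.

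\subsection{Near a Vacuum}

Let $\phi_j$ be a simple zero. In a suitable local coordinate $s$ we have $W=C_j\pm s^2$. By Whitney's theorem, a smooth even function of $s$ is a smooth function of $s^2$ \cite{Whi}. Thus
\be
\phi=m(s^2)+s\,n(s^2)\,,\qquad n(0)\neq0\,,
\ee
with $m$ and $n$ smooth near $0$. Put $z_j=\pm(C-C_j)$ and $\delta_j=z_j\,n(z_j)^2$. The function $\delta_j-(\phi-m(z_j))^2$ vanishes on $z_j=s^2$, and $f=\pm(z_j-s^2)$. Hence
\be
\delta_j=(\phi-m(z_j))^2+\rho\,X^+X^-
\ee
for a smooth function $\rho(\phi,z_j)$. We define
\be
\Phi_j=i\tau+K\,,\qquad K=\begin{pmatrix}m-\phi&X^+\\ \rho X^-&\phi-m\end{pmatrix},\qquad K^2=\delta_j\,. \label{K}
\ee

Suppose first that $r=1$ and that $(\tau,\delta_j)$ are local coordinates in $b$. For $\beta=0$, equations (\ref{sys}) describe the linear bracket $\{\tr a\Phi,\tr a'\Phi\}=\tr\Phi[a,a']$ on $u(1,1)$. Where $K_{12}\neq0$, the functions $(K_{11},K_{12},\tau,\delta_j)$ are coordinates on $u(1,1)$, and their only nonzero bracket is $\{K_{11},K_{12}\}=-K_{12}$. This agrees with (\ref{P}). Comparing volume forms in these coordinates, the Jacobian of $\Phi_j$ is a nonzero constant times $\partial(\tau,\delta_j)/\partial(C,\psi)$. Both statements extend to $X^+=0$ by continuity. So $\Phi_j$ is a Poisson local diffeomorphism, and $(\Phi_j^W,0)$ is a frame near the vacuum.

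We must now choose the functions $\tau$ and $\delta$ for all $b$, consistently with every vacuum.

\step{Distinct Masses}
Take $r=1$, with $\psi$ decoupled, and one block. Choose a smooth function $\delta_0(C)$ that equals $\delta_j$ near each $C_j$. Then $\delta_0'(C_j)\neq0$. Choose $\kappa(C)\geq0$ that vanishes near the $C_j$ and is positive wherever $\delta_0'=0$. Both functions can be taken locally constant outside a compact set. Put
\be
\tau=C-\psi\,\delta_0'(C)\,,\qquad \delta=\delta_0(C)+\psi\,\kappa(C)\,. \label{base}
\ee
At $\psi=0$ the Jacobian is $\kappa+\delta_0'^2>0$. It stays positive on a strip $|\psi|<\psi_0$, and $\delta=\delta_j$ near $C_j$. Since $\psi$ is decoupled, a reparametrization extends its range to the whole line.

\step{Arbitrary Masses}
Take $q$ blocks and $r=2q-1$ extra scalars $\psi_2,\dots,\psi_q,\tau_1,\dots,\tau_q$. Replace $W$ by $W+\sum_{j\geq2}\psi_j\chi_j(\phi)$, where $\chi_j$ has compact support, equals $1$ near $\phi_j$, and vanishes near the other zeros. For small $\psi$ the zeros of $V$ are unchanged. The construction above applies with $z_j=\pm(C-C_j-\psi_j)$ and $\psi_1=0$. Extend each $\delta_j$ to a function of $z_j\in{\mathbb R}$ with positive derivative. The pairs $(\tau_j,\delta_j)$ are then local coordinates in $b$.

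Near the $j$-th vacuum use (\ref{K}) in block $j$, $\Phi^c$ in the other blocks, and $\beta=0$. The map $\Phi_j$, together with the other pairs $(\tau,\delta)$, is a Poisson local diffeomorphism into $u(1,1)\times{\mathbb R}^{2q-2}$. So this is again a frame. In the other blocks we keep the Weyl lift of $\Phi^c$ everywhere, and we do not mention them again.

\subsection{Matching the Frames}

One cannot in general map all of $M$ to $u(1,1)$ by a Poisson local diffeomorphism. For $V=\phi^2-1$, for example, the level set of a vacuum contains a further horizon. This horizon joins the two halves of the cone at the vacuum into one leaf, whereas in $u(1,1)$ they are different orbits. The first step below deals with this difficulty.

Define the open and closed boxes
\be
N_j=\{|\phi-\phi_j|<2\eta,\ |z_j|<2\eta'\}\,,\qquad N_j'=\{|\phi-\phi_j|\leq\eta,\ |z_j|\leq\eta'\}\,.
\ee
Take $\eta$ so small that the $N_j$ are disjoint. Take $\eta'$ so small that $f\neq0$ in the {\it ends} $\eta\leq|\phi-\phi_j|<2\eta$ of $N_j$. We also require that the frame of section 3.3 be defined on $N_j$. Write it as $(\hat\Phi,0)$, and put $O=N_j\setminus N_j'$.

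\step{Conjugation to Companion Form}
For $w\in{\mathbb R}^2$ let $\Delta(w)=\det(Kw,w)$. If $\Delta(w)\neq0$, normalize $w$ so that $\Delta(w)=\pm1$, and let $h(w)^{-1}$ be the matrix with columns $Kw$ and $w$. Then
\be
h(w)Kh(w)^{-1}=K^c\,,\qquad h(w)^\sharp h(w)=\pm1\,.
\ee
For $w_0=(0,1)^T$ we have $\Delta(w_0)=X^+$.

Let $D$ be the part of $O$ where $\delta>0$. If $X^+=0$ and $\delta\leq0$, then $z_j=0$ and $\phi=\phi_j$, so the point is not in $O$. Hence $O\setminus D$ is a disjoint union of two sets $Z_\pm$, closed in $O$, on which $\pm X^+>0$.

On $D$ the reflection $T=K/\sqrt\delta$ satisfies $\Delta(Tw)=-\Delta(w)$ and $h(Tw)=h(w)T$. At each point of $D$, the group $e^{sK}$ acts freely and transitively on the lines with $\Delta>0$. Such lines can therefore be interpolated by a partition of unity. We obtain a line field $w$ on $O\setminus Z_-$ with $\Delta(w)>0$, which is $w_0$ near $Z_+$ and $Tw_0$ near $Z_-$. The matrix $h=h(w)$ is defined up to a sign, which drops out of (\ref{change}).

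We lift $T$ to $\hat T=\hat P_+-\hat P_-$. Here $\hat P_\pm$ are the contour integrals of $(z-\hat\Phi)^{-1}dz/2\pi i$ around the eigenvalues $i\tau\pm\sqrt\delta$, with the resolvent expanded in $\xi$. The map $z\to-\bar z$ exchanges these eigenvalues, so $\hat P_+^\sharp=\hat P_-$. Therefore
\be
\hat T^2=1\,,\qquad [\hat T,\hat\Phi]=0\,,\qquad \hat T^\sharp\hat T=-1\,.
\ee
Moreover $\tr\hat\Phi\hat Td\hat T=0$, because $\hat T$ commutes with $\hat\Phi$ and anticommutes with $d\hat T$. It follows that {\it $\hat h$ and $\hat h\hat T$ give the same frame (\ref{change})}.

On $O\cap\{X^+<0\}$ choose a lift $\hat h_-$ of $h(w_0)$ with $\hat h_-^\sharp\hat h_-=-1$. By (\ref{ext}) and (\ref{polar}), $h$ has a lift $\hat h$ on $O\setminus Z_-$ with $\hat h^\sharp\hat h=1$, which equals $\pm\hat h_-\hat T$ near $Z_-$. The frames obtained from $\hat h$ and $\hat h_-$ agree there. Together they form a single frame on $O$. It gives the same $\Pi$ as $(\hat\Phi,0)$, and its classical part has the form $(\Phi^c,\beta_j)$. By section 3.2, $d\beta_j=\varpi$ along the leaves.

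\step{Extension of the One Form}
The form $\zeta_j=\beta_j-\beta_0$ is closed along the leaves of $O$. In the ends, $(\phi,X^+,b)$ are coordinates, and each leaf is an interval times a half line. So there $\zeta_j=dH_j$ along the leaves, for a smooth function $H_j$.

Take cut-offs $\chi(\phi)$ and $\tilde\chi(z_j)$ that equal $1$ on a neighbourhood of the ranges defining $N_j'$, with compact support in the ranges defining $N_j$. On $\Omega=M\setminus\bigcup_jN_j'$ put
\be
\beta=\beta_0+\sum_j\tilde\chi\,\big(\chi\,\zeta_j+H_j\,d\chi\big)\,,
\ee
with the cut-offs appropriate to each $j$. Along a leaf, $\tilde\chi$ is constant, and the bracket is $d(\chi H_j)$ in the ends and $\zeta_j$ between them. Hence $d\beta=\varpi$ along the leaves. Also $\beta=\beta_j$ in a collar around $N_j'$.

\step{Extension of the Lifts}
The pair $(\Phi^c,\beta)$ is the classical part of a frame on $\Omega$. By (\ref{ext}) it has a lift which, in a smaller collar around each $N_j'$, is the frame constructed in the first step. The resulting $\Pi$ on $\Omega$ agrees in these collars with the $\Pi$ defined on $N_j$. We thus have $\Pi$ on all of $M$, satisfying (\ref{Pi}) and $J=0$. This proves (B).

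\subsection{Examples}

For spherically reduced Einstein-Maxwell theory at fixed charge $Q$, one may normalize the variables so that
\be
\phi=R^2\,,\qquad W=R+\frac{Q^2}R-\frac{\Lambda R^3}3\,,
\ee
where $R$ is the area radius. The zeros of $V$ are the positive roots of $\Lambda R^4-R^2+Q^2$. There are at most two, and two zeros have different masses because $W$ is strictly monotonic between them. So the Schwarzschild model has a deformation with three gauge fields. Every other member of the family has one with at most four, unless $4\Lambda Q^2=1$. At that value the root is double, and (C) excludes a deformation.

For Reissner-Nordstr\"om, the frame (\ref{K}) is explicit:
\be
\tau=\psi\,,\quad m=\tfrac12C^2-Q^2\,,\quad \rho=R(R^2+CR+Q^2)\,,\quad \delta=\tfrac14C^2(C^2-4Q^2)\,.
\ee
It is valid for $C>\sqrt2|Q|$, a range that contains all the black holes $C\geq2|Q|$. Define ${\cal A}$ by $\langle A,v\rangle=\tr{\cal A}\,D_v\hat\Phi$. Up to a boundary term, (\ref{S}) becomes
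\be
S=\int\tr\hat\Phi[X]*(d{\cal A}+{\cal A}\wedge_*{\cal A})\,.
\ee

In the four-field construction, finiteness of $q$ and distinctness of the masses served only to provide $\delta_0$. The construction therefore also covers $U=0$, $V=\sin\phi$, where there are two masses and vacua of equal mass have the same $\delta_j$.

\section{Obstructions at the Vacua}

\subsection{An Algebra on the Kernel of $P$}

Let $S$ be any deformation. Antisymmetry and reality give
\be
(\Pi\alpha)^i=P^{ij}\alpha_j+\Gamma^{ij}_k\alpha_j\xi^k-\Gamma^{ji}_k\xi^k\alpha_j+O(\xi^2)\,,\qquad \overline{\Gamma^{ij}_k}=-\Gamma^{ji}_k\,,
\ee
and (\ref{flat}) gives $\Gamma^{ij}_k-\Gamma^{ji}_k=\partial_kP^{ij}$. For complex numerical covectors put
\be
(\alpha\cdot\alpha')_k=\Gamma^{ij}_k\alpha_i\alpha'_j\,,\qquad \alpha^\star=-\bar\alpha\,.
\ee
Then $(\alpha\cdot\alpha')^\star=\alpha'^\star\cdot\alpha^\star$. For letters $a$ and $a'$ we have, at $\xi=0$,
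\be
\Pi'(\alpha a,\alpha'a')=(\alpha\cdot\alpha')\,aa'-(\alpha'\cdot\alpha)\,a'a\,.
\ee
The identities of section 2.3 at $\xi=0$ have three consequences.

(i) The coefficient of $\tr aa'a''$ in (\ref{J}) is $P(\alpha\cdot\alpha',\alpha'')+\mbox{cyclic}$. Hence $\ker P$ is closed under the product.

(ii) For three covectors in $\ker P$, the coefficient of $aa'a''$ in (\ref{dJ}) is the associator. Hence $\ker P$ is an associative algebra, possibly without unit. Its commutator is $[dF,dG]=d\{F,G\}$.

(iii) Take $\alpha,\alpha'\in\ker P$, let $\alpha''$ be constant and numerical, and put $Y=P\alpha''$. By (\ref{flat}), $D_Y=Y^l\partial/\partial p^l$. The coefficient of $aa'$ in (\ref{dJ}) then gives
\be
\big(Y^l\partial_l\Gamma^{ij}_k+\Gamma^{ij}_l\partial_kY^l-\Gamma^{lj}_k\partial_lY^i-\Gamma^{il}_k\partial_lY^j\big)\alpha_i\alpha'_j=0\,.
\ee
So the Lie derivative of the product along $Y$ vanishes on $\ker P$.

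We now regard $\Gamma$ as a tensor field and return to the coordinates in which $U=0$.

\subsection{The Need for an Extra $U(1)$}

Let $\phi_0$ be any zero of $V$, and let $p_0$ be the vacuum with $\psi=0$. There $\ker P$ is the whole cotangent space. The centralizer of $d\phi$ is the commutative subalgebra ${\cal E}$ spanned by $d\phi$ and the $d\psi_a$. For $\alpha\in{\cal E}$ we have $[\alpha,dX^+]=\ell(\alpha)dX^+$, where $\ell(\alpha)$ is the coefficient of $d\phi$.

The commutator with a nilpotent element is nilpotent, so $\ell$ vanishes on nilpotents. A finite dimensional commutative complex algebra is spanned by its nilpotents and primitive idempotents. Hence some primitive idempotent $e$ has $\ell(e)\neq0$. The commutator with an idempotent has eigenvalues in $\{0,\pm1\}$, so $\ell(e)=\pm1$ and $\ell(e^\star)=-\ell(e)$. Thus $e$ and $e^\star$ are distinct primitive idempotents, and
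\be
e\cdot e^\star=0\,,\qquad \ell(e+e^\star)=0\,.
\ee
In particular $\dim{\cal E}=r+1\geq2$. This completes the proof of (A).

\subsection{Multiple Zeros}

Suppose that $\phi_0$ is a zero of order $n-1$ with $n\geq3$. Normalize $W$ to vanish at $\phi_0$. On the line $X^\pm=\psi=0$, choose a real local coordinate $t$ with $C=W=\pm t^n$.

\step{Three Algebras}
On this line, for small $t\neq0$, $\ker P$ is spanned by $d\phi$ and the $d\psi_a$, and it is commutative. Taking Taylor series at $t=0$, we get a commutative algebra
\be
{\cal L}={\mathbb C}[[t]]\mbox{-span of }d\phi,\,d\psi_a\,,\qquad {\cal L}/t{\cal L}={\cal E}\,.
\ee
We claim that
\be
{\cal B}={\mathbb C}[[t^n]]\mbox{-span of }dC,\,d\psi_a
\ee
is a subalgebra. Let $\sigma$ be a product of two of the forms $dC,d\psi_a$, considered near $p_0$ in $M$. By (i), $P\sigma=0$, which includes $X^+\sigma_+=X^-\sigma_-$. Hence $\sigma_\pm=y^0X^\mp$ with $y^0$ smooth, and then $\sigma=y^0dC+y^ad\psi_a$ with $y^a$ smooth. By (iii), $y^0$ and $y^a$ are Casimir functions.

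Consider their Taylor series at $\psi=0$. They commute with $\phi$, so they are series in $\phi$ and $X^+X^-$, or equivalently in $\phi$ and $C$. They commute with $X^+$, so they are series in $C$ alone. This proves the claim.

The third algebra is ${\cal L}_0=\bigoplus_{i=0}^{n-1}t^i{\cal B}$. On the line, $dC=Vd\phi+(\partial_aW)d\psi_a$. Therefore
\be
{\cal L}/{\cal L}_0\cong{\mathbb C}[[t]]/(t^{n-1})\,,
\ee
with generator $d\phi$.

\step{The Idempotent}
Idempotents of ${\cal E}$ lift uniquely to ${\cal L}$, by iterating $y\to3y^2-2y^3$ from any representative. We keep the names $e$ and $e^\star$ for the lifts, which are still orthogonal. Since $\ell(e+e^\star)=0$, the iteration for $e+e^\star$ can be started in ${\cal L}_0$. This subalgebra is $t$-adically closed, so $e+e^\star\in{\cal L}_0$. Since $\ell(e)\neq0$, $e$ generates ${\cal L}/{\cal L}_0$. We can thus write
\be
e=\sum_{j=0}^{n-1}t^{-j}f_j\,,\qquad f_j\in{\cal B}\,,\qquad f_{n-1}\neq0\,,\qquad f_1+f_1^\star\in t^n{\cal B}\,.
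\ee

The element $f_1$ acts on ${\cal L}/{\cal L}_0$ as multiplication by some $\mu=\sum_{l=0}^{n-2}\mu_lt^l$. Then $f_1^\star$ acts by $\bar\mu$, while $t^n{\cal B}$ acts by zero. So {\it the $\mu_l$ are purely imaginary}. The negative powers of $t$ in $f_1\cdot e-\mu e\in{\cal L}_0$ give
\be
f_1\cdot f_j-\sum_{l=0}^{n-1-j}\mu_lf_{j+l}\ \in\ t^n{\cal B}\,,\qquad 1\leq j\leq n-1\,. \label{rec}
\ee

\step{The Contradiction}
Let $\zeta=e^{2\pi i/n}$. The substitution $t\to\zeta^at$, with ${\cal B}$ fixed, is an automorphism of ${\cal L}_0[t^{-1}]$. It produces commuting idempotents
\be
e_a=\sum_j\zeta^{-aj}t^{-j}f_j\,,\qquad a\in{\mathbb Z}_n\,.
\ee
The element $t^{1-n}f_{n-1}$ is a nonzero linear combination of them, so it is not nilpotent. Hence there is a ${\mathbb C}((t))$-algebra homomorphism $\chi$ to the field of Puiseux series with $\chi(f_{n-1})\neq0$. Each $s_a=\chi(e_a)$ is $0$ or $1$, and
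\be
\chi(f_j)=c_jt^j\,,\qquad c_j=\frac1n\sum_a\zeta^{aj}s_a\,,\qquad c_1=\bar c_{n-1}\neq0\,.
\ee
The elements of $\chi({\cal B})$ are integral over ${\mathbb C}[[t^n]]$, so they contain no negative powers of $t$. Applying $\chi$ to (\ref{rec}) gives
\be
c_1c_jt^{j+1}-\sum_l\mu_lc_{j+l}t^{j+l}=O(t^n)\,.
\ee
The order $t$ term for $j=1$ gives $\mu_0=0$. The order $t^{j+1}$ terms give $c_1c_j=\mu_1c_{j+1}$ for $1\leq j\leq n-2$. Since $n\geq3$, the case $j=1$ occurs and shows that $\mu_1\neq0$. Hence
\be
c_j=\mu_1\rho^j\quad(1\leq j\leq n-1)\,,\qquad \rho=c_1/\mu_1\,.
\ee
The relation $c_{n-1}=\bar c_1$ now gives $|\rho|=1$, and then $\rho^n=\bar\mu_1/\mu_1=-1$. Summing the geometric series,
\be
s_a=\sum_jc_j\zeta^{-aj}=c_0-\mu_1+\frac{2\mu_1}{1-\rho\,\zeta^{-a}}\,.
\ee
These are $n\geq3$ distinct numbers, although each is $0$ or $1$. This contradiction proves (C).

\section{Classical Solutions}

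\subsection{Equations of Motion}

The equations of motion are $E_\mu=0$ and $F_{\mu\nu}=0$, in the notation of (\ref{EF}). They also make sense if we add commuting coordinates. A {\it gauge flow} is a solution of
\be
\partial_sX=-\Pi\epsilon\,,\qquad \partial_sA_\mu=\partial_\mu\epsilon+\Pi'(A_\mu,\epsilon)\,,\qquad 0\leq s\leq1\,, \label{flow}
\ee
with $\epsilon(s)$ smooth at each order in $\theta$. Solutions joined by a gauge flow are gauge equivalent. Equations (\ref{flow}) are the $s$-components of the equations of motion with $A_s=\epsilon$, as in the commutative theory \cite{BKS}.

Using $J=0$ and (\ref{dJ}), one finds along a flow
\begin{align}
\partial_sE_\mu&=-(D_{E_\mu}\Pi)\epsilon\,,\nonumber\\
\partial_sF_{\mu\nu}&=\Pi'(F_{\mu\nu},\epsilon)+(D_{E_\mu}\Pi')(A_\nu,\epsilon)-(D_{E_\nu}\Pi')(A_\mu,\epsilon)\,.
\end{align}
These equations are linear and homogeneous, so by induction on the order in $\theta$, flows preserve solutions. Moreover, a flow exists to all orders once it exists at $\theta=0$. Indeed each higher coefficient obeys a linear ordinary differential equation in $s$ at each $x$, with sources that have already been determined.

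\subsection{The Black Hole and Constant Curvature Solutions}

If all fields depend on a single linear coordinate, their $*$-products are pointwise products and $\hat F[X]=F(X)$. The NC equations then coincide with the commutative ones. For $U=0$ and any constants $C$ and $\psi_a$, the Eddington-Finkelstein solution is
\begin{gather}
\phi=x^1\,,\qquad X^+=1\,,\qquad X^-=C-W\,,\qquad k^a=\partial_aW\,dx^0\,,\nonumber\\
e^+=dx^0\,,\qquad e^-=(C-W)\,dx^0-dx^1\,,\qquad \omega=V\,dx^0\,.
\end{gather}
The vacuum at a zero $\phi_j$ has $X^\pm=0$, $e^+=dx^0$ and
\be
e^-=-\tfrac12\partial_\phi V\,(x^1)^2dx^0-dx^1\,,\quad \omega=\partial_\phi V\,x^1dx^0\,,\quad k^a=\partial_aV\,x^1dx^0\,.
\ee
These fields depend only on $x^1$, and this remains true when $U$ is restored. They are therefore exact solutions of every deformation. The argument is the one used in \cite{CCK,BGGK} for $AdS_2$, and it does not require twisted diffeomorphisms.

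\subsection{The General Solution}

Let spacetime be a contractible open set. Take a smooth contraction $h_s$, with $h_1$ the identity and $h_0$ the constant map to a point $x_0$.

\step{Existence}
Let $(X,A)$ be a commutative solution. Its pullbacks by $h_s$ form a commutative gauge flow, with
\be
\epsilon(s)=A_\mu(h_sx)\,\partial_sh_s^\mu\,. \label{eps}
\ee
This flow starts from the constant solution $(X(x_0),0)$, which also solves the NC equations. Run the NC flow with the same $\epsilon$ and the same initial value. It exists to all orders, and it ends at a NC solution that reduces to $(X,A)$ at $\theta=0$. This applies in any coordinates, and in particular to Kruskal-type regions with several horizons.

\step{Reduction to a Constant}
Given a NC solution, form (\ref{eps}) from its $\theta=0$ part and run the flow backwards. We reach a solution with $A_\mu=O(\theta)$. Suppose that $A_\mu=O(\theta^l)$ with $l\geq1$. By $F_{01}=0$, its leading coefficient is $\partial_\mu H$ for a function $H$ with $H(x_0)=0$. The flow with $\epsilon=-\theta^lH$ removes it. Only finitely many such steps affect a given order, so they combine into a single flow. At its end $A_\mu=0$, and $E_\mu=0$ shows that $X$ is a constant $p(\theta)$.

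\step{Equivalence of Constants}
Suppose that two constant solutions are joined by a NC gauge flow. Regard this flow as a solution with an extra commuting coordinate $y$, and apply the preceding reduction for all $y$ at once. At the two endpoints $A_\mu=0$ already, so the gauge parameters vanish there and the endpoints do not move. We obtain a solution with $A_\mu=0$ for all $y$. Then $E_\mu=0$ and $F_{\mu y}=0$ show that $X$ and $A_y$ are independent of $x$. The last equation becomes $\partial_yX+P(X)A_y=0$, which is a commutative gauge flow. Conversely, any such flow is a NC flow.

The same reasoning applies to the commutative theory with fields that are formal series in $\theta$. In both theories, then, the gauge classes are the constants $p(\theta)$ modulo the same equivalence. This proves (D). Away from the vacua, the only continuous invariants of a NC solution are the mass $C$ and the charges $\psi_a$.

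\section{Concluding Remarks}

We have shown that a Lorentzian dilaton gravity, with finitely many vacua of finite order, has a real Moyal gauge theory deformation exactly when its potential has no multiple zero. For generic potentials the minimal number of gauge fields is three or four, according to whether vacua are absent or present. In every case the classical solutions of the commutative theory persist.

The constructions are formal in $\theta$. They involve cut-off functions and are not unique, and the deformed Lorentz transformations are in general nonlinear. The obstruction (C) uses both the reality of the action and the Lorentzian signature. We have not treated Euclidean signature or zeros of infinite order, and we do not know the minimal number of gauge fields in general when different vacua have the same mass.

\end{document}
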